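# A short proof of the Klainerman–Rodnianski Ricci defect estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be the rescaled frequency truncation, at frequency $\lambda$, of a rough Einstein vacuum metric in wave coordinates. Klainerman and Rodnianski proved that $\int\|\nabla R_{44}(H)\|_{L^2(S_{\tau,u})}\,d\tau\lesssim\lambda^{-1}$ along the null cones of $H$. We give a short proof in physical space. It rests on a gauge-independent null structure of the Einstein tensor and on one energy identity, averaged over translations. It uses no frequency decomposition and no regularity beyond the $H^2$ level.

## 1. Introduction

Throughout, $\nabla$ is the gradient in the space variables, as in [KR2, §1], and $\partial=(\partial_t,\nabla)$.

### 1.1. Previous work

Let $\mathbf g$ be a vacuum metric in wave coordinates with
$$\|\partial\mathbf g\|_{L^\infty_tH^{1+\gamma}_x}+\|\partial \mathbf g\|_{L^2_tL^\infty_x}\le B_0,\qquad \gamma>0. \tag{1}$$
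Put $G(t,x)=\mathbf g(t/\lambda,x/\lambda)$ and $H=P_{<1}G$, on a time interval of length about $\lambda^{1-8\epsilon_0}$. Let $C_u$ be the outgoing null cones of $H$, with time sections $S_{t,u}$ and normalized generator $L$. Put $R_{44}=\operatorname{Ric}(H)(L,L)$. The main theorem of Klainerman and Rodnianski in [KR3] is
$$\int_u^t\|\nabla R_{44}\|_{L^2(S_{\tau,u})}\,d\tau\lesssim\lambda^{-1}. \tag{2}$$
It is a key step in their $H^{2+\gamma}$ theory of the vacuum equations [KR1, KR2].

Their proof first passes from the spheres to annuli. It then splits $\operatorname{Ric}(H)-P_{<1}\operatorname{Ric}(G)$ into three groups of terms, using two modified paraproducts. Cancellations are found in each group by means of frequency-localized forms of the wave coordinate condition. The proof also imports dyadic flux estimates, trace estimates and an $L^1_tL^\infty_x$ bound for $\operatorname{Ric}(H)$ from [KR1, KR2].

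I know of no other proof of (2). The well-posedness theorems of Smith and Tataru [ST] and of Wang [W1, W2] follow routes that avoid it. Wang names the Ricci defect, and the loss of regularity on null hypersurfaces caused by truncation, as reasons for working with the untruncated metric.

### 1.2. The theorem

Fix a constant $B$, a real Schwartz function $K$ on $\mathbb R^3$ with $\int K=1$, and a compact set $\mathcal M$ of Lorentzian $4\times4$ matrices with positive definite spatial block. Implicit constants depend only on these data. Norms and measures are Euclidean; on time slices they are uniformly equivalent to those induced by $H$. All convolutions are in $x$.

Let $\lambda\ge1$, and let $I$ be an interval with $|I|\le B\lambda$.

**The metric.** Let $G\in W^{2,2}_{\rm loc}(I\times\mathbb R^3)$, and suppose that $G$ and $H=K*G$ take values in $\mathcal M$. Assume that $G$ is a vacuum metric in wave coordinates, so that
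$$\operatorname{Ric}(G)=0,\qquad G^{\mu\nu}\partial_\mu\partial_\nu G=q(G)(\partial G,\partial G), \tag{3}$$
where $q$ is the usual quadratic form with smooth coefficients. With $a(t)=\|\partial G(t)\|_{L^\infty_x}$, assume
$$\|a\|_{L^2(I)}+\|\nabla\partial G\|_{L^\infty_tL^2_x}+\lambda^{-1}\|\partial G\|_{L^\infty_tL^2_x}\le B\lambda^{-1/2}. \tag{4}$$

**The cone.** Let $\mathcal C$ be an outgoing null hypersurface of $H$ whose sections $S_t$, $t\in I$, form a continuous family of embedded spheres. It is a regular level set of a $C^2$ optical function $u$, defined near $\mathcal C$. Let $L=T+N$ be the null generator of the level sets of $u$. Here $T$ is the future $H$-unit normal to the time slices, and $N$ is the outward $H$-unit normal to the sections. Assume
$$\|\nabla L\|_{L^2(S_t)}\le B,\qquad \operatorname{Area}(S_t)\le B\lambda^2 . \tag{5}$$

**Theorem.** *Under these assumptions,*
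$$\int_I\|\nabla R_{44}\|_{L^2(S_t)}\,dt\lesssim\lambda^{-1/2}\|a\|_{L^2(I)}\lesssim\lambda^{-1}.$$

This contains (2), for the following reasons.

* The operator $P_{<1}$ is convolution with a Schwartz function of integral one.
* Rescaling (1) gives (4), even when $\gamma=0$. The reduced equation then gives $G\in W^{2,2}_{\rm loc}$; see (8).
* Uniform nondegeneracy of $G$ and $H$ is part of the setting of [KR1, §§1–2].
* Estimate (2) is a step in the bootstrap argument of [KR2, §6] that constructs the cones. The bounds (5) are among the standing geometric bounds under which it is proved. They appear in [KR3, §2.1] as $\|\nabla L\|_{L^2(S_{t,u})}\lesssim1$ and $r\approx t-u$, where $r$ is the area radius. As in [KR3], we take them as given.
* The interval $I$ need not be closed, so it may begin at the vertex of the cone.

On the subintervals used in [KR3] one has $\|a\|_{L^2}\lesssim\lambda^{-1/2-4\epsilon_0}$. The theorem then gives $\lambda^{-1-4\epsilon_0}$, which is the sharper bound reached at the end of the original proof.

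### 1.3. What is new

From [KR3] we keep the idea of comparing $H$ with $G$ and using energy flux through the cone. Two observations replace the rest of the argument.

1. **Use the Einstein tensor.** Since $L$ is null, $R_{44}$ is also a component of the Einstein tensor. That component has a null structure in every coordinate system (Lemma 1). No cancellation has to be extracted from the wave coordinate condition, and one obtains a pointwise bound for $\nabla R_{44}$ (Lemma 2).

2. **Average the flux over translations.** The cone is not null for $G$, so the energy flux of $\partial G$ through it contains an error term with no sign. Averaging over translations turns this error into a volume integral, which the energy controls (Lemma 4). This replaces the dyadic flux estimates.

All the analytic estimates we need, including the bound for $\operatorname{Ric}(H)$ and the trace estimates, are proved below. The proof allows $\gamma=\epsilon_0=0$ and any Schwartz mollifier, and it uses geometric bounds on one cone only.

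The tools themselves are classical. Lemma 1 uses the expression of the Einstein tensor through the double dual of the curvature [MTW, §13.5]. Lemma 2 is a mollifier commutator estimate in the manner of Friedrichs and of Constantin, E and Titi [CET]; see [CGHKS] for related bounds on the Ricci curvature of mollified Lipschitz metrics. Lemma 3 begins with a smooth variant of Simon's area bound [S]. Averages of fluxes over translated cones have been used for the flat wave equation, for example in [Br].

## 2. Notation

By monotone convergence we may assume that $I$ is compact. Statements at a fixed time are meant for almost every $t$. For $p=(t,x)$ and $y\in\mathbb R^3$, write $p-y=(t,x-y)$. Put
$$\langle y\rangle=(1+|y|^2)^{1/2},\qquad \rho(y)=\langle y\rangle^{-5},\qquad M=\rho*|\partial G| .$$
Since $K$ is Schwartz and $\int K=1$,
$$|\partial H|\lesssim M\lesssim a,\qquad |G(p-y)-H(p)|\lesssim\langle y\rangle\,a(t). \tag{6}$$
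From (4), Cauchy–Schwarz in time, and the inequality $\|f\|_{4}^2\lesssim\|f\|_2^{1/2}\|\nabla f\|_2^{3/2}$, we get
$$\|a\|_{L^1(I)}\lesssim1,\qquad \|\partial G\|_{L^\infty_tL^4_x}^2\lesssim\lambda^{-1/2}. \tag{7}$$
On $\mathcal M$ the component $g^{00}$ is bounded away from zero. So (3) can be solved for $\partial_t^2G$, which gives
$$\|\partial^2G\|_{L^\infty_tL^2_x}\lesssim\lambda^{-1/2}. \tag{8}$$

Let $\ell_\mu=H_{\mu\nu}L^\nu$, and let $\ell'=(\ell_1,\ell_2,\ell_3)$. The covector $\ell$ is a multiple of $du$ and is null for $H$. Since $\ell_i=H_{ij}N^j$, we have $|\ell|\approx|\ell'|\approx1$.

For $p\in\mathcal C$, let $\bar\partial_p$ denote the derivatives along a Euclidean orthonormal basis of $T_p\mathcal C=\ker\ell(p)$. We regard these as operators with *constant coefficients* on the whole slab. Define on $\mathcal C$
$$F(p)=\int\rho(y)\,|(\bar\partial_p\partial G)(p-y)|\,dy .$$
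This does not depend on the choice of basis.

## 3. The null structure

Let $E^{\mu\nu}=R^{\mu\nu}-\frac12Rg^{\mu\nu}$ be the Einstein tensor of an arbitrary Lorentzian metric $g$.

**Lemma 1.** *Let $\xi$ be a constant covector with $|\xi|\approx1$, and let $\bar\partial$ denote derivatives along an orthonormal basis of $\ker\xi$. Then $E^{\mu\nu}(g)\xi_\mu\xi_\nu$ is a sum of a bounded number of terms of the forms*
$$c(g)\,\bar\partial\partial g,\qquad c(g)\,\bar\partial g\,\partial g,\qquad (g^{\mu\nu}\xi_\mu\xi_\nu)\,c(g)\,\partial g\,\partial g .$$
*The coefficients $c$ are smooth. They are bounded and Lipschitz on $\mathcal M$, uniformly in $\xi$.*

*Proof.* With $\varepsilon$ the permutation symbol,
$$E^{\mu\nu}\xi_\mu\xi_\nu=-\frac{1}{4\det g}\,\xi_\mu\xi_\nu\,\varepsilon^{\mu\alpha\beta\gamma}\varepsilon^{\nu\alpha'\beta'\gamma'}g_{\alpha\alpha'}R_{\beta\gamma\beta'\gamma'} . \tag{9}$$
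Indeed, both sides are frame-independent quadratic forms in $\xi$, so it suffices to compare them when $\xi$ is the timelike member of a $g$-orthonormal coframe. Then both equal $\frac12\sum_{j,k=1}^3R_{jkjk}$.

Normalize $|\xi|=1$. For this proof only, make a constant Euclidean rotation of $\mathbb R^4$ so that $\xi=dz^0$ and $\bar\partial=(\partial_1,\partial_2,\partial_3)$. Then (9) contains only curvature components with all indices in $\{1,2,3\}$. These are
$$R_{ijkl}=\tfrac12\big(\partial_j\partial_kg_{il}+\partial_i\partial_lg_{jk}-\partial_j\partial_lg_{ik}-\partial_i\partial_kg_{jl}\big)+g^{\mu\nu}\big(\Gamma_{\mu jk}\Gamma_{\nu il}-\Gamma_{\mu jl}\Gamma_{\nu ik}\big),$$
where $\Gamma_{\mu jk}=\frac12(\partial_jg_{k\mu}+\partial_kg_{j\mu}-\partial_\mu g_{jk})$.

The second derivatives give terms of the first form. The symbol $\Gamma_{\mu jk}$ contains the derivative $\partial_0$ only when $\mu=0$. Hence a quadratic term with no factor $\bar\partial g$ has $\mu=\nu=0$, and so it carries the factor $g^{00}=g^{\alpha\beta}\xi_\alpha\xi_\beta$. ∎

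## 4. A pointwise estimate

**Lemma 2.** *We have $|\operatorname{Ric}(H)|\lesssim a^2$. On $\mathcal C$,*
$$|\nabla R_{44}|\lesssim aF+a^2\big(M+|\nabla\ell|\big). \tag{10}$$

*Proof.* Fix $p=(t,x)$.

**The first bound.** Write $\operatorname{Ric}(H)=\operatorname{Ric}(H)-K*\operatorname{Ric}(G)$. The terms quadratic in first derivatives are $O(a^2)$. The other terms have the form
$$\int K(y)\,b(y)\,\partial^2G(p-y)\,dy,\qquad b(y)=c(H(p))-c(G(p-y)),$$
with $c$ smooth. By (6), $|b|\lesssim\min(1,\langle y\rangle a)$, and clearly $|\nabla b|\lesssim a$.

Each component of $\partial^2G$ can be written as $\operatorname{div}_xX+Y$ with $|X|\lesssim a$ and $|Y|\lesssim a^2$. This is immediate for $\nabla\partial G$, and for $\partial_t^2G$ it follows from (3) and the product rule. One integration by parts in $y$ now bounds the integral by $O(a^2)$.

**The second bound.** Let $p\in\mathcal C$. Put $\xi=\ell(p)$, $\bar\partial=\bar\partial_p$ and $\mathcal E[g]=E^{\mu\nu}(g)\xi_\mu\xi_\nu$. Since $\ell$ is null, $R_{44}=E^{\mu\nu}(H)\ell_\mu\ell_\nu$ near $p$. By the first bound,
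$$\nabla R_{44}(p)=\nabla(\mathcal E[H])(p)+O\big(a^2|\nabla\ell(p)|\big).$$
For a differential expression $Q[g]$, set
$$D(Q)=\nabla\big(Q[H]-K*Q[G]\big)(p).$$
Since $\mathcal E[G]=0$, it remains to prove that $|D(\mathcal E)|\lesssim aF(p)+a^2M(p)$.

In the first two forms of Lemma 1, write $c(g)=c(H(p))+[c(g)-c(H(p))]$. In the third form, the factor $g^{\mu\nu}\xi_\mu\xi_\nu$ already vanishes at $g=H(p)$. Thus $\mathcal E$ is a linear combination, with bounded constant coefficients, of expressions of three kinds.

*(i) $Q=\bar\partial\partial g$.* Then $D(Q)=0$, because $\bar\partial$ has constant coefficients.

*(ii) $Q=c_0(g)Z[g]$, where $c_0(H(p))=0$ and $Z[g]$ is $\bar\partial\partial g$ or $\partial g\,\partial g$.* Then
$$D(Q)=\nabla\big(c_0(H)\big)(p)\,Z[H](p)-\int\nabla K(y)\,c_0(G(p-y))\,Z[G](p-y)\,dy .$$
By (6), $|\nabla(c_0(H))|\lesssim a$ and $|c_0(G(p-y))|\lesssim\langle y\rangle a$. Therefore
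$$|D(Q)|\lesssim a\,|Z[H](p)|+a\,(\rho*|Z[G]|)(p)\lesssim aF(p)+a^2M(p).$$

*(iii) $Q=\bar\partial g\,\partial g$.* Let $v$ and $w$ be the relevant components of $\bar\partial G$ and $\partial G$. Then
$$D(Q)=\nabla\big((K*v)(K*w)-K*(vw)\big)(p).$$
This is unchanged if we subtract a constant $m$ from $v$. Since $|w|\lesssim a$,
$$|D(Q)|\lesssim a\int\big(|K(y)|+|\nabla K(y)|\big)\,|v(p-y)-m|\,dy .$$
Let $m$ be the mean of $v(t,\cdot)$ on the ball $B_1(x)$. For $R\ge1$, Poincaré's inequality on $B_R(x)$ shows that the mean on $B_R(x)$ differs from $m$ by $O\big(R\int_{B_R(x)}|\nabla v|\big)$, and that
$$\int_{B_R(x)}|v-m|\lesssim R^4\int_{B_R(x)}|\nabla v|\lesssim R^9F(p).$$
In the last step we used that $\nabla v$ consists of components of $\bar\partial\partial G$. Since $K$ is Schwartz, summing over $R=1,2,4,\dots$ gives $|D(Q)|\lesssim aF(p)$. ∎

## 5. Restriction to the spheres

For $r>0$ put $\sigma_r(y)=r^{-3}\langle y/r\rangle^{-4}=r\,(r^2+|y|^2)^{-2}$.

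**Lemma 3.** *Let $S=S_t$. Then*
$$\|M\|_{L^2(S)}+\|\nabla\ell\|_{L^2(S)}\lesssim1,\qquad \int_S\sigma_1*|f|\lesssim\|f\|_{L^1(\mathbb R^3)} .$$

*Proof.* Let $\beta=\|\nabla\ell\|_{L^2(S)}$, which is finite because $S$ is compact. The Euclidean unit normal of $S$ is $n=\ell'/|\ell'|$. So the mean curvature $h=\operatorname{div}_Sn$ satisfies $\|h\|_{L^2(S)}\lesssim\beta$.

Fix $z\in\mathbb R^3$, and let $X(x)=(x-z)/(r^2+|x-z|^2)$. Direct differentiation gives
$$\operatorname{div}_SX=2r\,\sigma_r(x-z)+2(X\cdot n)^2 .$$
Since $S$ is closed, $\int_S\operatorname{div}_SX=\int_Sh\,X\cdot n$. Hence
$$2r\int_S\sigma_r(x-z)\,dS_x=\int_S\big(h\,X\cdot n-2(X\cdot n)^2\big)\le\frac18\int_Sh^2\lesssim\beta^2 .$$
By Fubini, and then by the Cauchy–Schwarz bound $(\sigma_r*|f|)^2\lesssim\sigma_r*|f|^2$, we get
$$\int_S\sigma_r*|f|\lesssim\beta^2r^{-1}\|f\|_1,\qquad \big\|\sigma_r*|f|\big\|_{L^2(S)}\lesssim\beta r^{-1/2}\|f\|_2 . \tag{11}$$

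It remains to bound $\beta$ and $M$. For $R\ge1$ and almost every $y$,
$$|\partial G(t,x-y)|\le|\partial G(t,x-Ry)|+|y|\int_1^R|\nabla\partial G(t,x-ry)|\,dr .$$
Integrating against $\rho(y)\,dy$ gives
$$M\le\sigma_R*|\partial G|+\int_1^R\sigma_r*|\nabla\partial G|\,dr .$$
The first term is pointwise at most $\|\sigma_R\|_2\|\partial G\|_2\lesssim R^{-3/2}\lambda^{1/2}$. We use the area bound in (5) for this term, and (11) for the second. With $R=1+\delta\lambda$ and $0<\delta<1$, this gives
$$\|M\|_{L^2(S)}\lesssim(\lambda/R)^{3/2}+\beta\lambda^{-1/2}(R^{1/2}-1)\le\delta^{-3/2}+\delta^{1/2}\beta .$$

On the other hand, $|\nabla\ell|\lesssim|\nabla L|+|\partial H|$. So (5) and (6) give
$$\beta\lesssim1+\|M\|_{L^2(S)} . \tag{12}$$
Taking $\delta$ to be a small constant yields $\beta+\|M\|_{L^2(S)}\lesssim1$. The second claim is now (11) with $r=1$. ∎

The bound on $\nabla L$ is used only in (12), where an extra term $O(|\partial H|)$ is harmless. So it makes no difference whether $\nabla L$ in (5) is read as a coordinate derivative or as a covariant one.

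## 6. The averaged flux

**Lemma 4.** $\displaystyle\int_I\|F\|_{L^2(S_t)}^2\,dt\lesssim\lambda^{-1}$.

*Proof.* We first show that every $\phi\in W^{2,2}_{\rm loc}$ with
$$\|\partial\phi\|_{L^\infty_tL^2_x}+\|G^{\mu\nu}\partial_\mu\partial_\nu\phi\|_{L^1_tL^2_x}\lesssim\lambda^{-1/2} \tag{13}$$
satisfies
$$\int_I\int_{S_t}\int\rho(y)\,|(\bar\partial_p\phi)(p-y)|^2\,dy\,dS\,dt\lesssim\lambda^{-1}. \tag{14}$$

**The energy identity.** For $g\in\mathcal M$, let $T_g^\mu=-g^{\mu0}/\sqrt{-g^{00}}$ be the future unit normal to the time slices. For a covector $\zeta$, put
$$j^\mu(g,\zeta)=g^{\mu\nu}\zeta_\nu\,\zeta(T_g)-\tfrac12T_g^\mu\,g^{\alpha\beta}\zeta_\alpha\zeta_\beta .$$
The energy current $J=j(G,d\phi)$ satisfies $|J|\lesssim|\partial\phi|^2$ and
$$\partial_\mu J^\mu=(G^{\mu\nu}\partial_\mu\partial_\nu\phi)\,T_G\phi+O(a|\partial\phi|^2).$$
By (7) and (13),
$$\|J\|_{L^\infty_tL^1_x}+\|\partial_\mu J^\mu\|_{L^1_tL^1_x}\lesssim\lambda^{-1}.$$
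These norms are invariant under spatial translation. Apply the Euclidean divergence theorem to $J(\cdot-y)\in W^{1,1}_{\rm loc}$ in the part of the slab enclosed by $\mathcal C$. On $\mathcal C$ the unit normal is $\ell/|\ell|$, and the area element is $|\ell||\ell'|^{-1}dS\,dt$. Thus, uniformly for almost every $y$,
$$\Big|\int_I\int_{S_t}\frac{\ell_\mu(p)\,J^\mu(p-y)}{|\ell'(p)|}\,dS\,dt\Big|\lesssim\lambda^{-1}. \tag{15}$$

**Positivity up to an error.** At $p\in\mathcal C$, let $e_1,e_2$ be an $H$-orthonormal basis of $T_pS_t$. Since $\ell(T)=-1$,
$$
\begin{aligned}
\ell_\mu\, j^\mu(H(p),\zeta)&=\zeta(L)\zeta(T)+\tfrac12\big(-\zeta(T)^2+\zeta(N)^2+\zeta(e_1)^2+\zeta(e_2)^2\big)\\
&=\tfrac12\big(\zeta(L)^2+\zeta(e_1)^2+\zeta(e_2)^2\big).
\end{aligned}
$$
By compactness of $\mathcal M$, this is comparable to the squared Euclidean norm of $\zeta$ restricted to $T_p\mathcal C=\operatorname{span}(L,e_1,e_2)$. By (6), replacing $H(p)$ with $G(p-y)$ changes $j$ by $O(\langle y\rangle a|\zeta|^2)$. Taking $\zeta=d\phi(p-y)$, we obtain constants $C_1,C_2$ such that
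$$|(\bar\partial_p\phi)(p-y)|^2\le C_1\frac{\ell_\mu(p)J^\mu(p-y)}{|\ell'(p)|}+C_2\,\langle y\rangle\, a(t)\,|\partial\phi(p-y)|^2 .$$

**Averaging.** Integrate this inequality against $\rho(y)\,dy\,dS\,dt$. By (15), the first term on the right contributes $O(\lambda^{-1})$. Since $\langle y\rangle\rho=\sigma_1$, Lemma 3 and (7) bound the contribution of the second by a constant times
$$\int_Ia(t)\int_{S_t}\sigma_1*|\partial\phi|^2\,dS\,dt\lesssim\int_Ia(t)\,\|\partial\phi(t)\|_2^2\,dt\lesssim\lambda^{-1}.$$
Lemma 3 also shows that all these integrals converge absolutely, which justifies Fubini's theorem. This proves (14).

**Application to $\partial G$.** Let $e$ be one of the four coordinate vectors, and put $\Delta_sf=(f(\cdot+se)-f)/s$. We work on a compact subinterval of the interior of $I$, with $s$ small. Then $\Delta_sG\in W^{2,2}_{\rm loc}$, and (3) gives
$$G^{\mu\nu}\partial_\mu\partial_\nu\Delta_sG=\Delta_s\big[q(G)(\partial G,\partial G)\big]-(\Delta_sG^{\mu\nu})\,(\partial_\mu\partial_\nu G)(\cdot+se).$$
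A difference quotient is an average of translates of a derivative. So the $L^1_tL^2_x$ norm of the right side is at most a constant times
$$\|a\|_{L^1}\big(\|\partial^2G\|_{L^\infty_tL^2_x}+\|\partial G\|^2_{L^\infty_tL^4_x}\big)\lesssim\lambda^{-1/2},$$
by (7) and (8). Likewise $\|\partial\Delta_sG\|_{L^\infty_tL^2_x}\lesssim\lambda^{-1/2}$.

The components of $\Delta_sG$ therefore satisfy (13), and hence (14), uniformly in $s$ and in the subinterval. Along a sequence $s\to0$, we have $\partial\Delta_sG\to\partial\partial_eG$ almost everywhere. By Fatou's lemma, (14) holds on $I$ for every component $\phi$ of $\partial G$. Finally, Cauchy–Schwarz gives
$$F(p)^2\lesssim\int\rho(y)\,|(\bar\partial_p\partial G)(p-y)|^2\,dy,$$
and the lemma follows. ∎

## 7. Proof of the theorem

Take the $L^2(S_t)$ norm of (10) and integrate in $t$. By Lemmas 3 and 4, and then (4),
$$
\begin{aligned}
\int_I\|\nabla R_{44}\|_{L^2(S_t)}\,dt
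&\lesssim\|a\|_{L^2(I)}\Big(\int_I\|F\|^2_{L^2(S_t)}\,dt\Big)^{1/2}+\|a\|_{L^2(I)}^2\\
&\lesssim\lambda^{-1/2}\|a\|_{L^2(I)}\lesssim\lambda^{-1}.\qquad\blacksquare
\end{aligned}
$$

## References

[Br] B. Bringmann, *Almost sure scattering for the energy critical nonlinear wave equation*, arXiv:1812.10187.

[CET] P. Constantin, W. E and E. S. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994), 207–209.

[CGHKS] M. Calisti, M. Graf, E. Hafemann, M. Kunzinger and R. Steinbauer, *Hawking's singularity theorem for Lipschitz Lorentzian metrics*, arXiv:2501.18450.

[KR1] S. Klainerman and I. Rodnianski, *Rough solutions of the Einstein-vacuum equations*, Ann. of Math. 161 (2005), 1143–1193; arXiv:math/0109173.

[KR2] S. Klainerman and I. Rodnianski, *The causal structure of microlocalized rough Einstein metrics*, Ann. of Math. 161 (2005), 1195–1243; arXiv:math/0109174.

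[KR3] S. Klainerman and I. Rodnianski, *Ricci defects of microlocalized Einstein metrics*, J. Hyperbolic Differ. Equ. 1 (2004), 85–113; arXiv:math/0110090.

[MTW] C. W. Misner, K. S. Thorne and J. A. Wheeler, *Gravitation*, Freeman, 1973.

[S] L. Simon, *Existence of surfaces minimizing the Willmore functional*, Comm. Anal. Geom. 1 (1993), 281–326.

[ST] H. F. Smith and D. Tataru, *Sharp local well-posedness results for the nonlinear wave equation*, Ann. of Math. 162 (2005), 291–366.

[W1] Q. Wang, *Rough solutions of Einstein vacuum equations in CMCSH gauge*, arXiv:1201.0049.

[W2] Q. Wang, *A geometric approach for sharp local well-posedness of quasilinear wave equations*, arXiv:1408.3780.

Section numbers for [KR1]–[KR3] refer to the arXiv versions.
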